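\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{DILATON ATMOSPHERES IN VAIDYA-DE SITTER SPACETIME:\\ CLASSIFICATION AND EXACT SOLUTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a radiating, possibly charged star surrounded by a null fluid, a string fluid and a dilaton. We ask which couplings allow exact solutions with a time-dependent dilaton and a free function of retarded time. None does if the metric keeps the generalized Vaidya form. For a general spherical metric we classify two kinds of solutions. When the dilaton has a convergent expansion at infinity and can be switched off analytically, its profile is fixed up to one constant and the couplings form an explicit seven-parameter set. This gives new Vaidya-de Sitter spacetimes, and it proves that without strings the known solutions are the only ones of this kind. When the dilaton is logarithmic in the radius, the mass function is completely free. This class gives a radiating solution for the potential $\Lambda e^{-2\alpha\Phi}$ with every $\alpha\neq0$.
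\end{abstract}

\section{Introduction}

A star that emits radiation is surrounded by the Vaidya spacetime \cite{1}. When its mass function also depends on the radius, the exterior contains a fluid of strings as well \cite{2,3,4}. Neacsu \cite{5} proposed that the choice $m=a_1(u)+a_3(u)r^3$ describes a de Sitter atmosphere coupled to a dilaton. The running cosmological term was read as $\Lambda e^{-2\alpha\Phi}$, which suggested $\Phi=(\sqrt3/2)\ln t$ for $\alpha^2=3$. The wave equation and the kinetic stress of the dilaton were not included.

Exact solutions that do include them were found by Roberts \cite{6}, G\"uven and Y\"or\"uk \cite{7}, and Zhang and L\"u \cite{8}. Aniceto and Rocha \cite{9} added a null fluid. All of these have the profile $\Phi=\operatorname{arcsinh}(D(u)/r)$. Fan and Chen \cite{10} and Huang, Fan and L\"u \cite{11} postulated multiples of this profile and reconstructed the couplings. Their time-dependent solutions with other multiples have planar symmetry only. For the Maxwell coupling $e^{-2a\Phi}$ with $a>0$, Aniceto, Pani and Rocha \cite{12} obtained a time-dependent dilaton only at $a=1$, and asked for solutions at other values. Solutions with a complex scalar have appeared very recently \cite{13}; here the scalar is real. The constructions \cite{6,7,8,9,10,11,12} start from an ansatz, so they do not decide whether other profiles or other theories are possible.

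We start instead from an unknown profile and unknown couplings. Section 2 shows that the metric of \cite{5} cannot carry a time-dependent dilaton, and that Vaidya's construction has exactly two branches. In Section 3, Theorem 1 classifies one branch under a regularity assumption, and Theorem 2 classifies the other with no such assumption. To our knowledge both classifications are new, as are the spherical solutions with dilaton-dependent string tension that they contain. Section 4 applies them to the potential of \cite{5}.

We use signature $(-+++)$ and $G=c=1$. Dots denote $\partial_u$ and primes $\partial_r$. Subscripts $\Phi,\tau,D$ denote derivatives at fixed $r$. Capital indices run over $(u,r)$, and sums over $k$ run over $k=-2,0,2$.

\section{The generalized Vaidya solution with a dilaton}

The gravitational, dilaton and Maxwell fields have the Lagrangian
\begin{equation}
16\pi\mathcal L=R-2(\nabla\Phi)^2-2V(\Phi)-\mathcal F_{ab}\mathcal F^{ab}/\zeta(\Phi). \tag{1}
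\end{equation}
The star has a constant electric charge $Q$, possibly zero, and we put $Z=Q^2\zeta$. The metric is
\begin{equation}
ds^2=-F\,du^2-2\sigma\,du\,dr+r^2d\Omega^2,\qquad F=\frac{\sigma h}{r},\qquad \sigma>0. \tag{2}
\end{equation}
The atmosphere contains a neutral null fluid and a cloud of radial Nambu-Goto strings, whose tension is proportional to a function $s(\Phi)$:
\begin{equation}
T^{(n)}_{ab}=\psi\,l_al_b,\quad l_a=\partial_au,\qquad
8\pi T^{(s)a}{}_b=-\frac{s(\Phi)}{r^2}\operatorname{diag}(1,1,0,0). \tag{3}
\end{equation}
Constant $s$ gives the cloud of Letelier \cite{2}. Define
\begin{equation}
y=r\Phi',\qquad W=1-s-r^2V-\frac{Z}{r^2}=\sum_k r^kw_k(\Phi), \tag{4}
\end{equation}
so that $w_2=-V$, $w_0=1-s$ and $w_{-2}=-Z$.

With $\nabla_A$ the connection of the $(u,r)$ plane, the Einstein equations in that plane are
\begin{equation}
-\frac2r\nabla_A\nabla_Br+g_{AB}\left[\frac2r\nabla^C\nabla_Cr+\frac{(\nabla r)^2-W}{r^2}+(\nabla\Phi)^2\right]
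=2\nabla_A\Phi\nabla_B\Phi+8\pi\psi\,l_Al_B. \tag{5}
\end{equation}
The $rr$ component and the trace give
\begin{equation}
r\sigma'=y^2\sigma,\qquad h'=\sigma W. \tag{6}
\end{equation}
The remaining component determines the luminosity of the null fluid:
\begin{equation}
L\equiv4\pi r^2\psi=\frac{\dot h}{2}-\frac{h\dot\sigma}{2\sigma}+hy\dot\Phi-r^2\dot\Phi^2. \tag{7}
\end{equation}
The dilaton equation $\Box\Phi=-W_\Phi/2r^2$ becomes
\begin{equation}
2r(r\dot\Phi)'=(hy)'+\tfrac12\sigma W_\Phi. \tag{8}
\end{equation}

It is enough to solve (6) and (8). To see this, let $E_{ab}$ be $G_{ab}$ minus $8\pi$ times the dilaton, Maxwell and string stresses. It is divergence-free by (8). By (6) and (7), $E_{AB}=8\pi\psi l_Al_B$. Since $l^a$ is geodesic, the divergence of $E_{ab}$ reads
\[
8\pi\nabla_a(\psi l^a)\,du-\frac2rE^\theta{}_\theta\,dr=0 .
\]
Thus the angular Einstein equation holds and the null fluid is conserved. The latter means that $L$ depends only on $u$.

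The generalized Vaidya metric of \cite{4,5} has $\sigma=1$. Then (6) forces $\Phi=\Phi(u)$, and (8) reads $4r\dot\Phi=W_\Phi$. The right side contains only even powers of $r$, so $\dot\Phi=0$. Therefore \emph{the dilaton is constant in the generalized Vaidya metric, whatever $V$, $s$ and $Z$ are.} The corresponding obstruction for a free scalar is in \cite{14}.

We must therefore let $\sigma$ vary. Vaidya's construction takes a one-parameter family of radial configurations and lets the parameter depend on time. Let $\varphi(\tau,r)$ be a smooth family of profiles, with $\varphi_\tau\not\equiv0$ for each $\tau$, and put $\Phi=\varphi(\tau(u),r)$. Equations (6) give
\[
\sigma=\sigma(\tau,r),\qquad h=h_0(\tau,r)-2M(u),
\]
where a factor in $\sigma$ has been absorbed in $u$. Equation (8) becomes
\begin{equation}
2\dot\tau\,r(r\varphi_\tau)'+2My'=(h_0y)'+\tfrac12\sigma W_\Phi . \tag{9}
\end{equation}

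For fixed $\tau$ this is a linear system, with one equation for each $r$, in the two numbers $(\dot\tau,M)$. If its solution is unique, the evolution is rigid. If it has a line of solutions, one function of $u$ is arbitrary, as in the Vaidya metric. We call $\varphi$ a \emph{Vaidya family} if, for every $\tau$ in an interval, the solutions of (9) contain a line other than $\dot\tau=0$.

After shrinking the interval there are two possibilities.

\emph{Tied mass}: $y'\not\equiv0$ for each $\tau$. The line is not parallel to the $M$ axis, so it has the form $M=m(\tau)-\lambda(\tau)\dot\tau$. Equation (9) splits into
\begin{equation}
r(r\varphi_\tau)'=\lambda\,(r\varphi')' \tag{10}
\end{equation}
and
\begin{equation}
(h_sy)'+\tfrac12\sigma W_\Phi=0,\qquad h_s=h_0-2m. \tag{11}
\end{equation}
Equation (11) says that each profile belongs to a static solution. Equation (10) is linear in $\varphi$ and does not contain the couplings, which is what makes a classification possible.

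\emph{Free mass}: $y'\equiv0$. The profile is linear in $\ln r$, and $M$ drops out of (9).

\section{Analytic mass solutions}

In Sections 3.1 and 3.2 we assume that $V,s,Z$ are real analytic on an interval around $\Phi=0$, and that
\[
V(0)\neq0\quad\text{or}\quad s(0)\neq1 .
\]
This includes de Sitter, anti-de Sitter and flat asymptotics.

A Vaidya family on $0<\tau<\delta$, $r>r_0$ is called \emph{regular} if
\begin{equation}
\varphi(\tau,r)=\sum_{\nu\ge0}a_\nu(\tau)\,r^{-\nu},\qquad a_\nu(0)=0. \tag{12}
\end{equation}
Here the exponents are real, with finitely many in any bounded interval. The $a_\nu$ are holomorphic in $|\tau|<\delta$, and $\sum_\nu r_0^{-\nu}\sup|a_\nu|<\infty$. Thus the dilaton has a convergent expansion at infinity and is switched off at $\tau=0$. No rate of decay is prescribed, and the mass may diverge as $\tau\to0$.

If $y'$ vanished for all $\tau$, the profile (12) would be independent of $r$, which was excluded in Section 2. By analyticity, a regular family therefore has tied mass for all small $\tau>0$.

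\subsection{The static case}

We first find the static solutions that can make up a regular family. The coefficient of $r^{1-\nu}$ in (10) gives
\begin{equation}
(1-\nu)\,\partial_\tau a_\nu=\lambda\,(\nu-2)^2a_{\nu-2}, \tag{13}
\end{equation}
where absent coefficients are zero. Since $a_\nu(0)=0$, induction in steps of two shows that $a_\nu\equiv0$ unless $\nu$ is a positive odd integer. The same induction shows that $a_1\equiv0$ would imply $\varphi\equiv0$.

For small $\tau>0$ we may thus take the scalar charge $D=a_1$ as the parameter. With $z=1/r$,
\begin{equation}
\varphi=Dz+a_3z^3+a_5z^5+\dots,\qquad
\lambda=-\frac2D\frac{da_3}{dD},\qquad
\frac{da_{n+2}}{dD}=-\frac{n^2}{n+1}\lambda a_n. \tag{14}
\end{equation}
The whole profile is now determined by $a_3(D)$.

To find $a_3$, put $P=h_s/r\sigma$ and $\vartheta=z\partial_z$. Equations (6) and (11) become
\begin{equation}
\left[1+(\vartheta\varphi)^2\right]P-\vartheta P=W,\qquad
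P\,\vartheta^2\varphi-W\vartheta\varphi+\tfrac12W_\Phi=0. \tag{15}
\end{equation}
The second equation shows that $P$ is meromorphic at $z=0$. The first shows that its pole is no worse than that of $W$.

The system (15) is linear in the pair $(P,W)$. Since $\varphi$ is odd in $z$, it is also solved by $(P(-z),W(r,-\Phi))$. In computing $a_3$ and $a_5$ we may therefore replace $P$ by its even part in $z$, and $w_2,w_0,w_{-2}$ by their even parts in $\Phi$. Write these as $\sum b_j\Phi^{2j}$, $\sum c_j\Phi^{2j}$ and $\sum e_j\Phi^{2j}$, respectively. By assumption $(b_0,c_0)\neq(0,0)$.

Suppose first that $b_0\neq0$. The first equation of (15) gives
\[
P=\tfrac13b_0z^{-2}+c_0+(b_1-\tfrac13b_0)D^2+O(z^2).
\]
The orders $z^{-1}$ and $z$ of the second equation then give
\begin{equation}
b_1=\tfrac23b_0,\qquad \tfrac23b_0a_3=(\tfrac13b_0-2b_2)D^3-c_1D. \tag{16}
\end{equation}

Suppose next that $b_0=0$, so $c_0\neq0$. The same two orders give $b_1=0$ and $2b_2D^3+c_1D=0$. Since $D$ varies, $b_2=c_1=0$. The first equation gives $P=c_0+p_2z^2+p_4z^4+\dots$, with
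\[
p_2=c_0D^2-e_0,\qquad 3p_4=D^2p_2+6c_0Da_3-b_3D^6-c_2D^4-e_1D^2 .
\]
The orders $z^3$ and $z^5$ of the second equation are
\begin{equation}
\begin{aligned}
6c_0a_3&=-3b_3D^5-(c_0+2c_2)D^3+(2e_0-e_1)D,\\
20c_0a_5&=-15b_3D^4a_3+(\text{a polynomial in $D$ of degree at most }7).
\end{aligned} \tag{17}
\end{equation}
Let $q=-b_3/2c_0$ be the coefficient of $D^5$ in $a_3$. The coefficient of $D^9$ in $a_5$ is $\frac32q^2$ by (17), but it is $\frac52q^2$ by (14). Hence $q=0$.

In both cases
\[
a_3=\beta D-\tfrac16\epsilon D^3,\qquad \lambda=\epsilon D-2\beta/D,
\]
with constants $\beta,\epsilon$ fixed by the couplings. By (14) and (12), every $a_n$ is then an odd polynomial in $D$. Its linear coefficient $\beta_n$ satisfies
\begin{equation}
\beta_1=1,\qquad \beta_{n+2}=\frac{2n^2}{n+1}\,\beta\,\beta_n. \tag{18}
\end{equation}
If $\beta\neq0$, the series $\sum\beta_nz^n$ has zero radius of convergence. But if $D(\tau)$ vanishes to order $j$ at $\tau=0$, this series is a nonzero multiple of $\partial_\tau^j\varphi(0,r)$, which converges by Cauchy's estimate. Hence $\beta=0$ and $\lambda=\epsilon D$.

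The recurrence (14) now gives $a_{n+2}=-\epsilon D^2n^2a_n/[(n+1)(n+2)]$. Summing the series,
\begin{equation}
\varphi=\int_0^{\xi}\frac{dx}{\sqrt{1+\epsilon x^2}},\qquad \xi=\frac Dr. \tag{19}
\end{equation}
This is $\epsilon^{-1/2}\operatorname{arcsinh}(\sqrt\epsilon\,\xi)$ for $\epsilon>0$, and $\xi$ for $\epsilon=0$. For $\epsilon<0$ it is an arcsine, defined where $1+\epsilon\xi^2>0$.

It remains to find the couplings. Put $K=\sqrt{1+\epsilon\xi^2}$ and normalize $\sigma$ to $1$ at infinity. Then $\xi,K,y,\sigma$ are functions of $\Phi$ alone:
\begin{equation}
y=-\frac\xi K,\qquad \sigma=K^{-1/\epsilon},\qquad \sigma_\Phi=y\sigma,\qquad y_\Phi=\epsilon y^2-1=-K^{-2}. \tag{20}
\end{equation}
At $\epsilon=0$ one reads $\sigma=e^{-\xi^2/2}$.

Since $D$ varies, $(r,\Phi)$ are independent variables. In terms of $F=\sigma h_s/r$, the static equations are
\begin{equation}
\sigma^2W=(1-y^2)F+rF',\qquad (\sigma^2W)_\Phi+2yy_\Phi F=0, \tag{21}
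\end{equation}
where the prime is taken at fixed $D$, so that $rF'=r\partial_rF|_\Phi+yF_\Phi$. Substituting the first equation into the second gives
\[
r(F_\Phi)'+(1-y^2+y_\Phi)F_\Phi=0,\quad\text{that is,}\quad (ryF_\Phi/\sigma)'=0 .
\]
Because $F_D=-yF_\Phi/D$, this says exactly that $rF_D/\sigma$ depends only on $D$.

The second equation of (21) also shows that $F=\sum_kr^kf_k(\xi)$. Thus
\[
\frac{rF_D}{\sigma}=\sum_kD^k\,\frac{1}{\xi^{k}\sigma}\frac{df_k}{d\xi},
\]
and each coefficient of $D^k$ must be a constant, which we call $-2\mu_k$. Therefore
\begin{equation}
f_k=A_k-2\mu_kI_k(\xi),\qquad I_k=\int\xi^k\sigma\,d\xi, \tag{22}
\end{equation}
where $I_k$ is the primitive that is odd in $\xi$. The first equation of (21) gives
\begin{equation}
w_k=\sigma^{-2}\left[(k+1-y^2)f_k+2\mu_k\xi^{k+1}\sigma\right],\qquad k=-2,0,2. \tag{23}
\end{equation}
The poles cancel for $k=-2$, so these functions are analytic at $\Phi=0$. By analyticity (23) holds for both signs of $\Phi$. With $\Lambda=V(0)$, the constants are $A_2=-\Lambda/3$, $A_0=1-s(0)$ and $A_{-2}=Z(0)$.

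Conversely, the same calculation shows that (22) and (23) solve (21) for any values of the constants. The profile (19) solves (10) with $\lambda=\epsilon D$.

\subsection{The time-dependent case}

Now let $D=D(u)$. By Section 2 the solutions are given by $h=h_s+2\lambda\dot D$, or
\begin{equation}
F=\sum_kr^kf_k\!\left(\frac Dr\right)+\frac{2\epsilon D\dot D}{r}\,\sigma . \tag{24}
\end{equation}
We fix the additive constant in $M$ by writing the $1/r$ term of $F$ as $-2M/r$.

By (20), equation (7) reduces to $L=r\dot F/2\sigma-r^2\dot\Phi^2$. This is independent of $r$ and can be evaluated at infinity. We obtain
\begin{equation}
M=\frac{\mu_2}{3}D^3+\mu_0D-\frac{\mu_{-2}}{D}-\epsilon D\dot D,\qquad L=-\dot M-\dot D^2. \tag{25}
\end{equation}
The mass lost by the star is shared between the null fluid and the dilaton wave. We have proved the following.

\begin{theorem}
Let $V,s,Z$ be analytic around $\Phi=0$, with $V(0)\neq0$ or $s(0)\neq1$. A regular Vaidya family exists if and only if the couplings have the form (23) for some real constants $\epsilon,A_k,\mu_k$. The family is then (19), up to a change of parameter. Its solutions are given by (2), (20), (24) and (25), with $D(u)\neq0$ an arbitrary function.
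\end{theorem}

For $\epsilon>0$, the profile (19) and the terms $k=\pm2$ of (23) are those constructed with planar symmetry in \cite{10,11}. Theorem 1 shows that they are forced. It also supplies the term $k=0$, which gives spherical solutions with arbitrary $s(0)$ for every $\epsilon$.

The role of the strings follows from (20), (21) and (23):
\begin{equation}
s_\Phi=-2y^2\sigma^{-2}\left[(1-\epsilon)yf_0+2\mu_0K\sigma\right]. \tag{26}
\end{equation}
If $s$ is constant, letting $\Phi\to0$ in the bracket gives $\mu_0=0$, and then $(1-\epsilon)A_0=0$. For $\epsilon=1$ we have $\xi=\sinh\Phi$, $I_2=\frac14\sinh2\Phi-\frac12\Phi$ and $I_{-2}=-\coth\Phi$. Inserting these in (23) gives the next statement.

\begin{corollary}
Let $s\neq1$ be constant, for instance $s=0$. For analytic $V$ and $Z$, a regular Vaidya family exists if and only if
\begin{equation}
\begin{aligned}
V&=\left(\tfrac13\Lambda-\mu_2\Phi\right)(2+\cosh2\Phi)+\tfrac32\mu_2\sinh2\Phi,\\
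Z&=A_{-2}\cosh2\Phi+2\mu_{-2}\sinh2\Phi .
\end{aligned} \tag{27}
\end{equation}
The profile is then $\operatorname{arcsinh}(D/r)$. In particular, $Z=Q^2e^{2a\Phi}$ with $Q\neq0$ requires $a^2=1$, whatever the potential.
\end{corollary}

The potential in (27) is that of Zloshchastiev \cite{15}, and these are the theories of \cite{6,7,8,9} and the spherical case of \cite{11}. They are therefore the only ones. For regular families with a neutral null fluid, this answers the question of \cite{12} in the negative. The obstructions in \cite{9,12} concerned the profile of the known static black hole.

The simplest new solutions have $\mu_k=A_{-2}=0$, $A_0=1$ and $\epsilon\neq0,1$:
\begin{equation}
\begin{gathered}
V=\Lambda\sigma^{-2}\left(1-\tfrac13y^2\right),\qquad s=1-\sigma^{-2}(1-y^2),\\
ds^2=-\left(1-\frac{\Lambda r^2}{3}-\frac{2M(u)}{r}\,\sigma\right)du^2-2\sigma\,du\,dr+r^2d\Omega^2,\\
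\sigma=\left(1+\frac{\epsilon D^2}{r^2}\right)^{-1/(2\epsilon)},\qquad \epsilon D\dot D=-M .
\end{gathered} \tag{28}
\end{equation}
Here $M(u)$ can be prescribed freely as long as $D^2$ stays positive. At large $r$ the metric approaches the Vaidya-de Sitter metric, with no deficit of solid angle.

Take $\Lambda\geq0$ and $\frac13\le\epsilon<1$. Then $V\ge0$ because $y^2<1/\epsilon$, and $s\ge0$ by (26) and $s(0)=0$. Every source therefore obeys the dominant energy condition whenever $L\ge0$. For example, with $M_0,T>0$,
\[
M=M_0e^{-u/T},\qquad D^2=\frac{2TM}{\epsilon},\qquad L=\frac MT\left(1-\frac1{2\epsilon}\right).
\]
For $\frac12\le\epsilon<1$ the dominant energy condition holds for all $u$ and all $r>0$. The star radiates away its mass and its scalar charge, and at each fixed $r$ the metric tends to de Sitter space. At $\epsilon=\frac12$ the null fluid is absent and $s=\sinh^4(\Phi/\sqrt2)$.

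\subsection{The case of a free mass}

Here the couplings need only be $C^1$, and nothing is assumed at infinity. When $y'=0$, we can normalize $u$ so that
\[
\Phi=\kappa(u)\ln r+\chi(u),\qquad \sigma=r^{\kappa^2},
\]
with $r$ measured in a fixed unit of length. Equation (8) becomes
\begin{equation}
\sum_kr^k\left(\kappa w_k+\tfrac12\partial_\Phi w_k\right)=2r^{1-\kappa^2}\left[\dot\kappa(1+\ln r)+\dot\chi\right]. \tag{29}
\end{equation}

We first show that $\kappa$ is constant. Otherwise $\kappa\dot\kappa\neq0$ on some interval. We can then use $(u,\Phi)$ as coordinates on a small rectangle, with $r=e^{(\Phi-\chi)/\kappa}$. Writing (29) at six times with distinct values $\kappa_i$ gives a linear system for the six quantities $w_k(\Phi)$ and $\partial_\Phi w_k(\Phi)$.

Expand its determinant along the three pairs of columns labelled by $k$. The result is a sum of exponentials in $\Phi$. The largest exponent occurs exactly once, when $k=2$ is assigned to the two largest $1/\kappa_i$ and $k=-2$ to the two smallest. Its coefficient is a nonzero multiple of a product of three differences $\kappa_i-\kappa_j$. Hence the determinant does not vanish identically.

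By Cramer's rule, each $w_k$ agrees on a subinterval with a quotient of finite sums of terms $c\,\Phi^je^{\eta\Phi}$, with $\eta$ real. These quotients are meromorphic, so for each $u$ in the interval they satisfy (29) for all large real $\Phi$. Each nonzero quotient behaves like a constant times $\Phi^{j_k}e^{\eta_k\Phi}$, and its logarithmic derivative tends to $\eta_k$.

Choose $u$ so that the numbers $\eta_k+k/\kappa$ and $1/\kappa-\kappa$ are all distinct and no $\kappa+\eta_k/2$ vanishes. This excludes only finitely many values of $\kappa$. The nonzero terms on the left of (29) and the right side, which is nonzero, then have distinct exponential growth rates. The fastest cannot cancel, which is a contradiction.

Thus $\kappa$ is constant. For a time-dependent dilaton $\kappa\neq0$, by Section 2. Put
\[
\gamma_k=\kappa+\frac{k-1}{\kappa}.
\]
Where $\dot\chi\neq0$, the variables $(\chi,\Phi)$ are independent, and (29) reads
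\[
\sum_ke^{-\gamma_k\chi}\left[e^{\gamma_k\Phi}\left(\kappa w_k+\tfrac12\partial_\Phi w_k\right)\right]=2\dot\chi .
\]
The right side does not depend on $\Phi$, and the three exponentials in $\chi$ are linearly independent. Each bracket is therefore constant. Integration gives
\begin{equation}
w_k=A_ke^{-2\kappa\Phi}+B_ke^{-\gamma_k\Phi},\qquad
\dot\chi=\frac14\sum_k(2\kappa-\gamma_k)B_ke^{-\gamma_k\chi}, \tag{30}
\end{equation}
with new constants $A_k,B_k$. Equation (6) gives $F=r^{\kappa^2-1}h$, where
\begin{equation}
h=-2M(u)+\sum_k\left[A_ke^{-2\kappa\chi}\int r^{k-\kappa^2}dr+\tfrac12B_ke^{-\gamma_k\chi}r^2\right]. \tag{31}
\end{equation}
The primitives are taken to be pure powers or $\ln r$.

There is one resonance, $\gamma_k=2\kappa$, which occurs for $k=2$ and $\kappa^2=1$. In that case the $B_2$ term of $w_2$ is multiplied by $\Phi$, the factor $2\kappa-\gamma_2$ in (30) is replaced by $1$, and the $B_2$ term of (31) is multiplied by $\Phi-\kappa/2$.

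Finally, (7) reads $L=\frac12\dot h+\kappa\dot\chi h-r^2\dot\chi^2$. The $A_k$ terms cancel identically, and the $B_k$ terms cancel $r^2\dot\chi^2$ by (30). What remains is
\begin{equation}
L=-e^{-2\kappa\chi}\frac{d}{du}\left(e^{2\kappa\chi}M\right). \tag{32}
\end{equation}

\begin{theorem}
Let $V,s,Z$ be of class $C^1$. Every solution with $(r\Phi')'=0$ and $\dot\Phi\neq0$ has $\Phi=\kappa\ln r+\chi(u)$ with constant $\kappa\neq0$. Locally, its couplings and fields are given by (30)--(32) and $\sigma=r^{\kappa^2}$, with the stated modification at $\kappa^2=1$. Conversely, these formulas solve all the field equations for any $\kappa\neq0$, any constants $A_k,B_k$ and any function $M(u)$.
\end{theorem}

Static black holes with a logarithmic dilaton and exponential potentials were found by Chan, Horne and Mann \cite{16}. In Theorem 2 both the dilaton and the mass evolve.

\section{Discussions}

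We return to the model of \cite{5}, which in our normalization has $V=\Lambda e^{-2\alpha\Phi}$ and $Q=0$, with $\Lambda\alpha\neq0$. It has no regular Vaidya family for any analytic string tension, because (23) requires $V_\Phi(0)=0$.

It does have solutions with free mass for every $\alpha$. In Theorem 2 take $\kappa=\alpha$, $A_2=-\Lambda$, $B_2=0$ and
\begin{equation}
s=1+Ae^{-2\alpha\Phi}-Be^{(1/\alpha-\alpha)\Phi},\qquad B\neq0. \tag{33}
\end{equation}
This tension is positive, for instance, when $A\ge0>B$. For $\alpha^2\neq1$, equation (30) integrates to
\begin{equation}
\Phi=\alpha\ln r+\frac{\alpha}{\alpha^2-1}\ln\left(\frac{\alpha^4-1}{4\alpha^2}\,Bu\right), \tag{34}
\end{equation}
on the half-line of $u$ where the logarithm is defined.

For $\alpha^2=1$ one finds $\Phi=\alpha(\ln r+Bu/2)$, and the choice $A=0$, $B=1$ removes the strings altogether. By (30), a constant tension $s\neq1$ is possible in this class only when $\alpha^2=1$.

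For the Kaluza-Klein value $\alpha=\sqrt3$, take $B=3/2$ and $u>0$. Then
\begin{equation}
\begin{gathered}
\Phi=\frac{\sqrt3}{2}\ln u+\sqrt3\ln r,\qquad
\psi=-\frac{1}{4\pi r^2u^3}\frac{d}{du}(u^3M),\\
ds^2=-\left(\frac{3r^4}{4u}+\frac{A}{2u^3}-\frac{\Lambda r^2\ln r}{u^3}-2M(u)r^2\right)du^2-2r^3du\,dr+r^2d\Omega^2 .
\end{gathered} \tag{35}
\end{equation}
With $X=1/(ur^2)$ the tension is $s=1-\frac32X+AX^3$. For $A\ge\frac12$ it is at least $\frac12(X-1)^2(X+2)\ge0$. If also $\Lambda>0$ and $u^3M$ does not increase, the dominant energy condition holds everywhere.

The law $(\sqrt3/2)\ln u$ suggested in \cite{5} thus occurs in an exact solution, although its coefficient depends on our normalization of $u$. It comes with a radial gradient of the dilaton and with a metric that is not of Vaidya-de Sitter form. The profile $\psi\propto r^{-2}$, assumed in \cite{5}, follows here from conservation. It describes streaming radiation, and we draw no conclusion from it about galactic dark matter.

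The condition on $V(0)$ and $s(0)$ in Theorem 1 cannot simply be dropped. If $W\equiv0$, then (11) holds with $h_s=0$ and only (10) remains. One solution is $\varphi=\int_0^\tau t\operatorname{arcsinh}(t/r)\,dt$ with $\lambda=\tau$, which is regular but not of the form (19).

We have not classified tied-mass families that violate (12), families with several parameters, or charged null fluids. The string tensions found here are fixed by the existence of exact solutions and are not derived from a microscopic model. Stability and the matching to a stellar interior remain to be studied.

\begin{thebibliography}{99}
\bibitem{1} P. C. Vaidya, Proc. Indian Acad. Sci. A \textbf{33}, 264 (1951).
\bibitem{2} P. S. Letelier, Phys. Rev. D \textbf{20}, 1294 (1979).
\bibitem{3} E. N. Glass and J. P. Krisch, \emph{Radiation and string atmosphere for relativistic stars}, gr-qc/9803040.
\bibitem{4} A. Wang and Y. Wu, Gen. Rel. Grav. \textbf{31}, 107 (1999).
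\bibitem{5} M. C. Neacsu, \emph{Dilation dark matter in Vaidya-de-Sitter spacetime}, gr-qc/9910048.
\bibitem{6} M. D. Roberts, Gen. Rel. Grav. \textbf{21}, 907 (1989).
\bibitem{7} R. G\"uven and E. Y\"or\"uk, Phys. Rev. D \textbf{54}, 6413 (1996).
\bibitem{8} X. Zhang and H. L\"u, Phys. Lett. B \textbf{736}, 455 (2014); H. L\"u and X. Zhang, JHEP \textbf{07} (2014) 099.
\bibitem{9} P. Aniceto and J. V. Rocha, \emph{Dynamical black holes in low-energy string theory}, arXiv:1703.07414.
\bibitem{10} Z.-Y. Fan and B. Chen, \emph{Exact formation of hairy planar black holes}, arXiv:1512.09145.
\bibitem{11} H. Huang, Z.-Y. Fan and H. L\"u, \emph{Static and dynamic charged black holes}, arXiv:1908.07970.
\bibitem{12} P. Aniceto, P. Pani and J. V. Rocha, \emph{Radiating black holes in Einstein-Maxwell-dilaton theory and cosmic censorship violation}, arXiv:1512.08550.
\bibitem{13} \emph{Dynamical dyonic black holes in gauged supergravity}, arXiv:2612.19510.
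\bibitem{14} V. Faraoni, A. Giusti and B. H. Fahim, \emph{Vaidya geometries and scalar fields with null gradients}, Eur. Phys. J. C \textbf{81} (2021), arXiv:2012.09125.
\bibitem{15} K. G. Zloshchastiev, Phys. Rev. Lett. \textbf{94}, 121101 (2005).
\bibitem{16} K. C. K. Chan, J. H. Horne and R. B. Mann, Nucl. Phys. B \textbf{447}, 441 (1995).
\end{thebibliography}

\end{document}
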